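\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hz}{\mathcal H}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nobreak\smallskip}
\begin{document}

\title{Must a black hole with a phantom type source be spherical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, without assuming any spatial symmetry, that a static, asymptotically flat, non-degenerate black hole immersed in matter with principal pressures $(-\rho,P,P)$ is spherical whenever $P(\rho)$ is concave, nondecreasing and zero at $\rho=0$. The density is taken to be positive and the tension radial at infinity. This makes the finite mass Kiselev black holes unique and classifies all linear equations of state. The same argument proves uniqueness of static Einstein--Born--Infeld black holes with a connected non-degenerate horizon.
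\end{abstract}

\footnotetext{PACS Nos: 04.70.Bw, 04.20.Cv, 04.40.Nr}

Matter with large negative pressure became familiar through models of cosmic acceleration \cite{caldwell}, and it is natural to ask which black holes can coexist with it. Rahaman, Ghosh and Kalam \cite{rgk} took a source with radial pressure $p=-\rho$ and transverse pressure $p_{tr}=\rho$, which they regarded as a special kind of phantom energy. Assuming spherical symmetry, they obtained the Reissner--Nordstr\"om metric. The spherical solutions for $p=-\rho$, $p_{tr}=w\rho$ are known for every $w$ and are usually named after Kiselev \cite{soleng,kiselev,chokim}. The restrictions that a regular horizon places on the pressures are also known \cite{mmv,bz,mm}. Nonlinear electrodynamics has a stress tensor of the same type, and its spherical black holes and Birkhoff theorems remain under active study \cite{bi,rt,kst}.

Spherical symmetry is a real assumption, since some matter models have static black holes with no rotational symmetry \cite{rw}. It has been removed for vacuum, for the Maxwell field and for certain related models \cite{israel,bm,cch}. We know of no such theorem for the Kiselev sources with $w\ne1$ or for the Born--Infeld field. In this article we prove one that covers both, with no smallness condition on the matter. We bound the mass from below and from above by the mass of the spherical solution with the same horizon area and flux. The lower bound adapts an argument of Jang \cite{jang}. The upper bound is the main new step, and it uses an isoperimetric inequality of Borghini and Fogagnolo \cite{bf}. The formal statement follows the derivation.

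We put $c=G=1$ and start from the general static line element
\begin{equation}
ds^2=-N^2dt^2+g_{ij}dx^idx^j .
\end{equation}
By a \emph{static black hole} we mean the following. The space $(\Sigma,g)$ is a connected, orientable, complete 3-manifold with compact nonempty boundary $\Hz$, the horizon. The metric $g$, the lapse $N$, the density $\rho$ and the spatial stress $T_{ij}$ are smooth up to $\Hz$. We have $N>0$ in the interior, while $N=0$ and $dN\neq0$ on $\Hz$ (non-degeneracy). There is one end, and on it
\begin{equation}\label{af}
g_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+O_2(|x|^{-1-\delta}),\qquad
N=1-\frac M{|x|}+O_2(|x|^{-1-\delta})
\end{equation}
for some $0<\delta<1$. Here $O_2$ includes the corresponding decay of two derivatives. We write $S_L$ for the sphere $|x|=L$ and $\Sigma_L$ for the compact region between $\Hz$ and $S_L$.

With $R$ the scalar curvature of $g$, the Einstein equations are
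\begin{gather}
R=16\pi\rho,\qquad \Delta N=4\pi(\rho+\operatorname{tr}T)N,\label{e1}\\
N\Ric-\nabla^2N+(\Delta N)g=8\pi N(T+\rho g),\label{e2}
\end{gather}
together with the vanishing of the momentum density. They imply the conservation law
\begin{equation}\label{cons}
\nabla^j(NT_{ij})+\rho\nabla_iN=0 .
\end{equation}
By (\ref{af}) and (\ref{e1}), $\rho=O(|x|^{-3-\delta})$. On $\Hz$ the equations give $\nabla^2N=0$. Hence $\Hz$ is totally geodesic and the surface gravity $\kappa=|\nabla N|$ is constant on each component.

The source has pressure $-\rho$ along a unit vector $n$ and pressure $P(\rho)$ across it:
\begin{equation}\label{T}
T=-\rho\,n\otimes n+P(\rho)\,(g-n\otimes n).
\end{equation}
On an interval $[0,\rho_m]$ containing all the densities that occur, we require $P$ to be $C^1$, smooth for $\rho>0$, and to satisfy
\begin{equation}\label{eos}
P(0)=0,\qquad P'\ge0,\qquad P''\le0 .
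\end{equation}
Put $w=P'(0)$. Then $0\le P\le w\rho$, and the null energy condition $T+\rho g\ge0$ holds.

Define $\sigma(\rho)$, up to a constant factor which we fix once, by $d\sigma/\sigma=d\rho/(\rho+P)$. Since $P\le w\rho$,
\begin{equation}\label{sig}
\sigma\le C\rho^{1/(1+w)} .
\end{equation}
Write the inverse function as $\rho=\varepsilon(\sigma)$, with $\varepsilon(0)=0$, and put $E=\varepsilon'(\sigma)$. For $\sigma>0$,
\begin{equation}\label{thermo}
\sigma E=\rho+P,\qquad dP=\sigma\,dE,\qquad \varepsilon''=EP'/\sigma\ge0 .
\end{equation}
Thus $\varepsilon$ is increasing and convex. We treat two kinds of source.

\medskip
\noindent\textbf{(A) Anisotropic fluid.} The stress is (\ref{T}), with $\rho>0$ on all of $\Sigma$, including $\Hz$. The unit field $n$ is smooth, and $n-x/|x|\to0$ at infinity. No matter equation is imposed besides (\ref{cons}). The horizon may have any number of components.

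\medskip
\noindent\textbf{(B) Duality invariant nonlinear electrodynamics} \cite{duality}. The energy density is $\rho=U(a,c)$, where $a=|D|^2+|B|^2$ and $c=|D\times B|^2$. The function $U$ is smooth, with $U(0,0)=0$ and $\partial_aU(a,0)>0$. With $\mathbf E=\partial\rho/\partial D$ and $\mathbf H=\partial\rho/\partial B$, the static field equations and the stress are
\begin{gather}
\dv D=\dv B=0,\qquad \operatorname{curl}(N\mathbf E)=\operatorname{curl}(N\mathbf H)=0,\label{ned}\\
T=(D\cdot\mathbf E+B\cdot\mathbf H-\rho)g-\mathbf E\otimes D-\mathbf H\otimes B.\nonumber
\end{gather}
The fields $D,B$ are time independent, smooth up to $\Hz$ and not both identically zero. They may have zeros. The horizon is assumed connected.

The momentum density $D\times B$ vanishes. Therefore $\mathbf E=\mu D$ and $\mathbf H=\mu B$ with $\mu=2\partial_aU(a,0)>0$, and $T$ has the form (\ref{T}) with $\sigma^2=a$, $\varepsilon(\sigma)=U(\sigma^2,0)$ and $w=1$. We require (\ref{eos}) of the resulting $P$. For the Born--Infeld theory,
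\begin{equation}\label{BI}
U=\sqrt{b^4+b^2a+c}-b^2,\qquad P=\sigma\varepsilon'-\varepsilon=\frac{b^2\rho}{b^2+\rho},
\end{equation}
so (\ref{eos}) holds at all field strengths.

\head{Geometry of the exterior:}

We use two known theorems. For a connected horizon we write its area as $|\Hz|=4\pi r_h^2$.

\medskip
\noindent\emph{Borghini--Fogagnolo} (\cite{bf}, the main isoperimetric theorem and its asymptotically flat corollary). Suppose that the left side of (\ref{e2}) is nonnegative on a static black hole. If $\Omega$ is a bounded domain with smooth boundary $\Hz\sqcup\Gamma$, then
\begin{equation}\label{iso}
|\Gamma|^{3/2}-|\Hz|^{3/2}\ \ge\ 3\sqrt{4\pi}\int_\Omega N\,dV .
\end{equation}
If equality holds for one such domain, then $\Hz$ is connected, $\Sigma=[s_0,\infty)\times\Hz$, and
\begin{equation}\label{warp}
N=N(s),\qquad g=\frac{ds^2}{N(s)^2}+s^2\gamma ,
\end{equation}
where $\gamma$ is a fixed metric on $\Hz$.

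\medskip
\noindent\emph{Huisken--Ilmanen} (\cite{hi}, Sections 4, 5 and 7). Let $(\Sigma,g)$ be asymptotically flat with $R\ge0$. Suppose its boundary $\Hz$ is connected and minimal, and that it contains no other compact immersed minimal surface. Then $\Sigma$ is diffeomorphic to $\mathbb R^3$ minus a ball. The weak inverse mean curvature flow gives $C^1$ surfaces $\Gamma_r$ enclosing $\Hz$, of area $4\pi r^2$, $r\ge r_h$. The monotonicity formula for their Hawking mass, and its comparison with $M$ at infinity, give
\begin{equation}\label{geroch}
M\ \ge\ \frac{r_h}2+\frac1{16\pi}\int_{r_h}^\infty dr\int_{\Gamma_r}R\,dA .
\end{equation}

\medskip
The hypothesis on minimal surfaces follows from the null energy condition by the usual focusing argument. A connected compact minimal surface that touches $\Hz$ coincides with a component of $\Hz$, by the maximum principle. Suppose then that a compact immersed minimal surface $\Gamma$ lies in the interior, and enclose it by a sphere $S_L$ of positive mean curvature. The optical metric $g/N^2$ is complete on the interior, so there is a shortest optical geodesic from $\Gamma$ to $S_L$.

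Move small pieces of $\Gamma$ and $S_L$ towards each other along this geodesic, with normal speed $N$. Let $\nu$ be the normal in the direction of motion, $h$ the second fundamental form and $k$ the mean curvature, all with respect to $g$. The variation formula for $k$ and (\ref{e2}) give
\[
\frac{d}{d\lambda}\Big(\frac kN\Big)=-|h|^2-8\pi\big(T(\nu,\nu)+\rho\big)\le0 .
\]
So at the midpoint of the geodesic the first piece has $k\le0$ and the second has $k<0$. Since the geodesic is minimizing, the pieces are smooth there and touch without crossing. The sum of their mean curvatures is therefore nonnegative, a contradiction.

We also need the known horizon condition \cite{mmv,bz}. Let $z$ be the distance from $\Hz$ and $\nu=\partial_z$. Near $\Hz$,
\begin{equation}\label{near}
N=\kappa z+O(z^3),\qquad k=-\Ric(\nu,\nu)|_{\Hz}\,z+O(z^2),
\end{equation}
where $k$ now refers to the level sets of $z$. With $\Delta_z$ their Laplacian, the $\nu\nu$ component of the left side of (\ref{e2}) is $N\Ric(\nu,\nu)+\Delta_zN+k\,\partial_zN=O(z^2)$. The mixed components are also $O(z^2)$, because the Codazzi equation gives $\Ric(\nu,e)=0$ for $e$ tangent to $\Hz$. Hence, for any source,
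\begin{equation}\label{hor}
T(\nu,\cdot)=-\rho\,g(\nu,\cdot)\quad\hbox{on }\Hz .
\end{equation}

\head{Flux and potential of the source:}

We show in both cases that $\Hz$ is connected, that $w>1/2$, and that there are a smooth vector field $D$ and a smooth function $\varphi$ with the following properties.
\begin{itemize}
\item[(i)] $D=\sigma n$ and $\dv D=0$. The flux of $D$ through $\Hz$ is $4\pi q>0$.
\item[(ii)] $\nabla\varphi=NE\,n$ where $\sigma>0$, and $\nabla\varphi=0$ where $\sigma=0$.
\item[(iii)] $\varphi=0$ on $\Hz$, $\varphi$ has a finite limit $\Phi$ at infinity, and $0<\varphi<\Phi$ in the interior. Each set $\{\varphi<\tau\}$, $0<\tau<\Phi$, is connected.
\end{itemize}

\emph{Case (A).} Put $D=\sigma n$ and $\omega_i=NEn_i$. By (\ref{thermo}),
\[
\nabla_i(NP)+\rho\nabla_iN=\sigma\nabla_i(NE)=D^j\nabla_i\omega_j .
\]
So (\ref{cons}) reads $(\dv D)\,\omega_i+D^j(\nabla_j\omega_i-\nabla_i\omega_j)=0$. Its parts along and across $n$ are
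\begin{equation}\label{ff}
\dv D=0,\qquad \iota_D\,d\omega=0 .
\end{equation}
The flux of $D$ through $S_L$ is independent of $L$, and it is positive because $n$ points outward for large $L$. By (\ref{sig}) it is $O(L^{2-(3+\delta)/(1+w)})$. This proves (i) and forces $w>1/2$.

Equations (\ref{ff}) describe a force-free field. Locally they allow twisted field lines, $d\omega\neq0$, and we need a global argument to exclude these. By (\ref{hor}), $n=\pm\nu$ on each component of $\Hz$. Let $\Hz_\pm$ be the union of the components with the corresponding sign. On $\Hz$ we have $d\omega=E\,dN\wedge n=0$. By (\ref{ff}) the Lie derivative of $d\omega$ along $D$ vanishes. Therefore $d\omega=0$ along every field line that meets $\Hz$.

Fix a large $L$ and follow the flow of $D$ backward from $S_L$. No such line returns to $S_L$. Let $Z\subset S_L$ be the set of points whose backward line stays in $\Sigma_L$ forever. In time $\lambda$, the set $Z$ sweeps out a volume equal to $\lambda$ times the flux through $Z$. Since $\Sigma_L$ has finite volume, $Z$ has measure zero. Thus almost every point of $S_L$ lies on a line from $\Hz_+$, and by continuity $d\omega=0$ on $S_L$. As $S_L$ is a sphere, the restriction of $\omega$ to it is $d\chi$ for a smooth function $\chi$.

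Let $V\subset\Hz_+$ be the set of points whose line reaches $S_L$, and let $\Pi(y)$ be the point of arrival. By transversality $V$ is open and $\Pi$ is smooth, and we have just seen that $V$ is nonempty. Let $f(y)$ be the integral of $\omega$ along the segment from $y$ to $\Pi(y)$. Apply Stokes' theorem to the strip swept out by a path in $V$. Since $\omega=0$ on $\Hz$, we get $df=d(\chi\circ\Pi)$. Hence $f$ is bounded on any component $V_0$ of $V$.

Form a collar of $\Hz$ by flowing $\Hz_+$ forward and $\Hz_-$ backward for a short time $\lambda_0$. A segment from $V_0$ to $S_L$ lies in this collar only during its initial time $\lambda_0$. In the rest of $\Sigma_L$, the quantity $\omega(D)=N(\rho+P)$ has a positive lower bound. The bound on $f$ therefore bounds the travel times from $V_0$ to $S_L$. It follows that the line from any limit point of $V_0$ also reaches $S_L$, so $V_0$ is a whole component of $\Hz$.

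The union of the segments from $V_0$ is now compact, and by transversality it is open in $\Sigma_L$. So it equals $\Sigma_L$. Each segment meets $\Hz$ only at its initial point, so $\Hz=V_0$ is connected. Since $L$ was arbitrary, the flow of the bounded field $D$ identifies $\Sigma$ with $\Hz\times[0,\infty)$, and every line runs to infinity. Consequently $d\omega=0$ everywhere, and $\omega=d\varphi$ with $\varphi=0$ on $\Hz$. This is (ii).

As $\rho\to0$, we have $d\ln E/d\ln\rho=\rho P'/(\rho+P)\to w/(1+w)>1/3$. Hence $E\le C\rho^{1/3}$ and $|\nabla\varphi|=O(|x|^{-1-\delta/3})$. So $\varphi$ has a finite limit $\Phi$ that does not depend on direction. The rest of (iii) holds because $\varphi$ increases strictly along each line.

\medskip
\emph{Case (B).} By the Huisken--Ilmanen theorem $\Sigma$ is simply connected. So (\ref{ned}) gives $N\mu D=\nabla\varphi$ and $N\mu B=\nabla\psi$, and we may take $\varphi=\psi=0$ on $\Hz$. At infinity $\sigma^2=O(\rho)$, so both gradients are $O(|x|^{-3/2})$ and both potentials have limits. A constant duality rotation of $(D,B)$ leaves $\rho$ and $T$ unchanged. We use it to arrange $\psi\to0$ and $\varphi\to\Phi\ge0$.

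In the interior both potentials solve $\dv(\nabla u/N\mu)=0$. The strong maximum principle gives $\psi\equiv0$, and then $\Phi>0$ and $0<\varphi<\Phi$. It also excludes a component of $\{\varphi<\tau\}$ that does not meet $\Hz$. The flux of $D$ through a regular level set of $\varphi$ is positive. Thus (i)--(iii) hold.

\head{Lower bound on the mass:}

From here on the two cases are treated together. Let $\Gamma$ be $\Hz$ or a $C^1$ surface enclosing it, with area $4\pi r^2$. By (i), the mean of $\sigma$ over $\Gamma$ is at least $q/r^2$. Since $\varepsilon$ is increasing and convex, Jensen's inequality gives
\begin{equation}\label{jensen}
\int_\Gamma\rho\,dA\ \ge\ 4\pi r^2\rho_*(r),\qquad \rho_*(r):=\varepsilon(q/r^2).
\end{equation}
The case $\Gamma=\Hz$ also shows that $q/r_h^2\le\max\sigma$, so $\rho_*(r)\in(0,\rho_m]$ for all $r\ge r_h$. We insert (\ref{jensen}) in (\ref{geroch}), as is done for the Maxwell field in \cite{jang}, and find
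\begin{equation}\label{lower}
M\ \ge\ M_*:=\frac{r_h}2+4\pi\int_{r_h}^\infty r^2\rho_*\,dr .
\end{equation}
In particular the integral converges. As $\rho_*$ is decreasing, $r^3\rho_*\to0$. Put $P_*=P(\rho_*)$. By (\ref{thermo}), $r\rho_*'=-2(\rho_*+P_*)$, that is, $2r^2P_*=r^2\rho_*-(r^3\rho_*)'$. Integrating this gives
\begin{equation}\label{smarr}
M_*=\Big[\frac{r_h}2-4\pi r_h^3\rho_*(r_h)\Big]+8\pi\int_{r_h}^\infty r^2P_*\,dr .
\end{equation}

\head{Upper bound on the mass:}

For the source (\ref{T}), the second equation in (\ref{e1}) is $\Delta N=8\pi PN$. Its integral over $\Sigma$ is the Komar formula
\begin{equation}\label{komar}
M=\kappa r_h^2+2\int_\Sigma PN\,dV .
\end{equation}
We show that each term is at most the corresponding term of (\ref{smarr}).

For the first term, apply (\ref{iso}) to a collar of $\Hz$ of small width $z$. By (\ref{near}), its outer boundary has area $|\Hz|-\frac12z^2\int_\Hz\Ric(\nu,\nu)\,dA+O(z^3)$, and $\int N\,dV=\frac12\kappa|\Hz|z^2+O(z^3)$. The terms of order $z^2$ give
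\[
-\int_\Hz\Ric(\nu,\nu)\,dA\ \ge\ 8\pi\kappa r_h .
\]
The Gauss equation says that $-\Ric(\nu,\nu)=K_\Hz-8\pi\rho$, where $K_\Hz$ is the Gauss curvature. The Gauss--Bonnet theorem and (\ref{jensen}) then yield
\begin{equation}\label{kappa}
\kappa r_h^2\ \le\ \frac{r_h}2-r_h\int_\Hz\rho\,dA\ \le\ \frac{r_h}2-4\pi r_h^3\rho_*(r_h).
\end{equation}
Spherical versions of this bound are due to Visser and Hayward \cite{visser}. For the weaker bound $\kappa\le1/(2r_h)$ beyond spherical symmetry, see \cite{yang}.

For the second term we use the level sets $\Lambda_\tau=\{\varphi=\tau\}$, in the spirit of Talenti's symmetrization method \cite{talenti}. For $0<\tau<\Phi$, define $v(\tau)$ and $r(\tau)$ by
\begin{equation}\label{v}
v(\tau)=\int_{\{\varphi<\tau,\ \sigma>0\}}N\,dV=\frac{4\pi}3\big(r(\tau)^3-r_h^3\big).
\end{equation}
By (ii) and the coarea formula, $v$ is locally absolutely continuous, and
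\begin{equation}\label{coarea}
v'(\tau)=\int_{\Lambda_\tau}\frac{dA}E\ \ \hbox{a.e.},\qquad
\int_\Sigma PN\,dV=\int_0^\Phi d\tau\int_{\Lambda_\tau}\frac PE\,dA .
\end{equation}
The second formula uses the fact that $P=0$ where $\sigma=0$.

By Sard's theorem almost every $\tau$ is a regular value. For such $\tau$, (iii) shows that $\{\varphi<\tau\}$ is a bounded domain with smooth boundary $\Hz\sqcup\Lambda_\tau$. Moreover $D$ points along the outward normal of $\Lambda_\tau$. Hence (\ref{iso}) and (i) give
\begin{equation}\label{level}
|\Lambda_\tau|\ge4\pi r(\tau)^2,\qquad \int_{\Lambda_\tau}\sigma\,dA=4\pi q .
\end{equation}
Equality in the first relation implies equality in (\ref{iso}).

Let $\sigma_*=q/r^2$, and evaluate all starred quantities at $r=r(\tau)$. At each point of $\Lambda_\tau$,
\begin{equation}\label{key}
P-P_*\ \le\ P'(\rho_*)\,(\rho-\rho_*)\ \le\ P'(\rho_*)\,E\,(\sigma-\sigma_*).
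\end{equation}
The first inequality is the concavity of $P$. The second uses $P'\ge0$ and the convexity of $\varepsilon$, in the form $\varepsilon(\sigma_*)\ge\varepsilon(\sigma)+\varepsilon'(\sigma)(\sigma_*-\sigma)$. Divide (\ref{key}) by $E$ and integrate over $\Lambda_\tau$. By (\ref{coarea}) and (\ref{level}),
\[
\int_{\Lambda_\tau}\frac PE\,dA\ \le\ P_*\,v'(\tau)-P'(\rho_*)\,\sigma_*\big(|\Lambda_\tau|-4\pi r(\tau)^2\big).
\]
Now integrate over $\tau$, using $dv=4\pi r^2dr$. With $r_\infty=\lim_{\tau\to\Phi}r(\tau)\le\infty$, the result is
\begin{equation}\label{press}
\int_\Sigma PN\,dV\ \le\ 4\pi\int_{r_h}^\infty r^2P_*\,dr-X,
\end{equation}
where
\begin{equation}\label{X}
X=4\pi\int_{r_\infty}^\infty r^2P_*\,dr+\int_0^\Phi P'(\rho_*)\,\sigma_*\big(|\Lambda_\tau|-4\pi r(\tau)^2\big)\,d\tau .
\end{equation}
Both integrands in (\ref{X}) are nonnegative. Substituting (\ref{kappa}) and (\ref{press}) in (\ref{komar}) and comparing with (\ref{smarr}), we obtain
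\begin{equation}\label{upper}
M\ \le\ M_*-2X .
\end{equation}
A reverse inequality also plays a part in the recent work \cite{hllz} on the uniqueness problem for stationary black holes.

\head{Uniqueness of the solution:}

The bounds (\ref{lower}) and (\ref{upper}) force $M=M_*$ and $X=0$. Since $w>0$, we have $P_*>0$, and so $r_\infty=\infty$. For $\tau$ near $\Phi$ the density $\rho_*$ is then small, and $P'(\rho_*)>0$. Hence $|\Lambda_\tau|=4\pi r(\tau)^2$ for some regular value $\tau$. Equality holds in (\ref{iso}), and the metric has the form (\ref{warp}).

Let $K$ be the Gauss curvature of $\gamma$. For (\ref{warp}), the equation $R=16\pi\rho$ is
\begin{equation}\label{K}
8\pi s^2\rho=K-(sN^2)' .
\end{equation}
The equation $\Delta N=8\pi PN$ shows that $P(\rho)$ depends only on $s$. Because $P$ is strictly increasing near zero, $\rho$ depends only on $s$ when $s$ is large. By (\ref{K}), $K$ is constant, and then $\rho=\rho(s)$ everywhere. As $N\to1$, $s$ is comparable to $|x|$, so $s^2\rho\to0$. Then (\ref{K}) gives $N^2\to K$, so $K=1$. Thus $\gamma$ is the unit round sphere and $s$ is the area radius $r$.

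For (\ref{warp}), the radial-radial component of the left side of (\ref{e2}) vanishes identically. So $n$ is radial wherever $\rho>0$. Since $|D|=\sigma$ depends only on $r$, (i) gives $\sigma=q/r^2$, that is, $\rho=\rho_*$. Integrating (\ref{K}) from the horizon and using $M=M_*$, we arrive at
\begin{equation}\label{sol}
\begin{gathered}
ds^2=-F\,dt^2+\frac{dr^2}F+r^2d\Omega_2^2,\\
F=1-\frac{2M}r+\frac{8\pi}r\int_r^\infty s^2\,\varepsilon\Big(\frac q{s^2}\Big)\,ds .
\end{gathered}
\end{equation}
We have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let a static black hole have a source of type (A) or (B) that obeys (\ref{eos}). Then $P'(0)>1/2$, the horizon is a single round sphere, and the exterior is the region $r\ge r_h$ of (\ref{sol}) for some $q>0$. The density is $\varepsilon(q/r^2)$ and $n$ is radial. In case (B), $D$ and $B$ are radial, with components $q\cos\alpha/r^2$ and $q\sin\alpha/r^2$ for a constant $\alpha$.}

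\head{Properties of the black holes:}

Conversely, suppose that (\ref{eos}) holds with $w>1/2$. Choose $q,r_h>0$ such that $\rho_*(r_h)\le\rho_m$ and $8\pi r_h^2\rho_*(r_h)<1$, and put $M=M_*$. Since $(r^2\rho_*)'=-2rP_*<0$, we have $(rF)'=1-8\pi r^2\rho_*>0$ for $r\ge r_h$. So $r_h$ is a simple zero of $F$, and $F>0$ beyond it. Also $d\ln\rho_*/d\ln r\to-2(1+w)<-3$, which gives (\ref{af}) with $|x|=r-M$. Thus all these black holes exist. On the allowed range $\partial M_*/\partial r_h>0$, so $M$ and $q$ determine the geometry. The entropy and the temperature are
\[
S=\pi r_h^2,\qquad T_H=\frac{1-8\pi r_h^2\rho_*(r_h)}{4\pi r_h}.
\]

By (\ref{BI}), the Theorem applies to the Born--Infeld field for every $b$. \emph{The known spherical solutions, electric, magnetic or dyonic, are therefore the only static Einstein--Born--Infeld black holes with time independent fields and a connected non-degenerate horizon.} The case of vanishing field is the vacuum theorem \cite{israel,bm}.

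For linear equations of state we can also let the pressure along $n$ be arbitrary.

\medskip
\noindent\textbf{Corollary.} \emph{Let $w_r$ and $w$ be any real numbers. Suppose that a static black hole has $T=w_r\rho\,n\otimes n+w\rho\,(g-n\otimes n)$, with $\rho$ and $n$ as in (A). Then $w_r=-1$, $w>1/2$, and the metric is (\ref{sol}) with}
\begin{equation}\label{kis}
F=1-\frac{2M}r+\frac{8\pi\rho_0}{(2w-1)\,r^{2w}},\qquad \rho=\frac{\rho_0}{r^{2+2w}} .
\end{equation}
\emph{The parameters that occur are exactly $\rho_0>0$ and $M>\frac{w}{2w-1}(8\pi\rho_0)^{1/(2w)}$.}

\medskip
To prove this, note first that (\ref{hor}) requires $w_r=-1$ or $w=-1$. If both hold, (\ref{cons}) makes $\rho$ a positive constant, which contradicts its decay.

Suppose that $w=-1$ and $w_r\neq-1$. Then (\ref{hor}) makes $n$ tangent to $\Hz$, so $\Hz$ has Euler characteristic zero. The Euler characteristic of $\Sigma_L$ is half that of its boundary, and so equals $1$. But we can tilt $n$ near $\Hz$ to get a nowhere vanishing field that points out of $\Sigma_L$ on the whole boundary. This contradicts the Poincar\'e--Hopf theorem.

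Hence $w_r=-1$ and $w\ne-1$. The derivation of (\ref{ff}) remains valid with $\sigma=\rho^{1/(1+w)}$, so the flux of $\sigma n$ through $S_L$ is a positive constant. As $L\to\infty$ this flux would tend to zero if $-1<w\le1/2$, and to infinity if $w<-1$. So $w>1/2$, and the Theorem gives (\ref{kis}). The range of $M$ is the condition $r_h^{2w}>8\pi\rho_0$, and the proof is complete.

\medskip
In particular, within this class no black hole is supported by phantom energy in the strict sense, meaning a pressure below $-\rho$.

At $w=1$, (\ref{kis}) is the metric of \cite{rgk}, whose authors asked how their source is related to the electromagnetic field. For this source $E$ is proportional to $\sigma$, so (i) and (ii) are Maxwell's electrostatic equations. In local Rainich theory \cite{mw}, Maxwell's equations require a differential condition in addition to the algebraic form of the stress tensor. For a static black hole of type (A), the algebraic form suffices.

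To conclude, spherical symmetry follows from the field equations for every source of type (A) or (B) that obeys (\ref{eos}). The proof leaves three questions open.

[1] Can the concavity of $P$ be dropped? Its essential use is in (\ref{key}).

[2] Are there non-spherical fluid solutions when $\rho$ is allowed to vanish somewhere? Our exclusion of twisted field lines needs $\rho>0$.

[3] What happens for degenerate horizons, and for Born--Infeld black holes with several horizon components?

\end{document}
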